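\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{halllang}{Hall--Lang Conjecture}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\im}{\operatorname{Im}}

\title[Integral multiples, uniformly in the number field]{Integral multiples of a point on an elliptic curve, uniformly in the number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a non-torsion point on a minimal elliptic curve $E/\QQ$. We show that every integral multiple of $P$, with at most one exception, has canonical height at most $(\frac16+o(1))\log\max\{|\Delta|,|c_4|^3\}$. This gives the Hall--Lang bound for cyclic groups proposed by Stange. It is a special case of a theorem on $S$-integral multiples over an arbitrary number field, in which the constants are absolute and there are at most $|S|$ exceptions. The proof attaches a single index to each place, and describes the local heights of all the multiples in terms of it. We also bound the number of terms of an elliptic divisibility sequence without a primitive divisor, and show that the number of exceptions must grow with the degree.
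\end{abstract}

\maketitle

\section{Introduction}

By Siegel's theorem, only finitely many multiples $[n]P$ of a non-torsion point on an elliptic curve are integral. Silverman \cite{Sil87} and Hindry and Silverman \cite{HS88} bounded how many there can be. The size of $n$ is harder to control. For minimal curves over $\QQ$, Ingram \cite{Ing} found a bound, depending on the reduction of $P$, which at most one such $n$ can exceed. Stange \cite{Sta} showed that one may take the bound to be
\begin{equation}\label{eqn:stange}
\max\left\{C\frac{h(E)}{\hh(P)}\log\left(\frac{h(E)}{\hh(P)}\right),\,C'\right\},
\end{equation}
where $h(E)=\max\{h(j),\log|\Delta|,1\}$ and $\hh(P)=\frac12\lim 4^{-k}h(x([2^k]P))$. She raised the possibility of replacing the first term by $C(h(E)/\hh(P))^{1/2}$, since this would prove the following conjecture up to one exception in each cyclic group.

\begin{halllang}[{\cite[Conjecture 5]{Lan}}]
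Integral points $Q$ on minimal elliptic curves $E/\QQ$ satisfy $\hh(Q)\le C_{HL}\,h(E)$, where $C_{HL}$ is an absolute constant.
\end{halllang}

In this paper we obtain the square root, with a small explicit leading constant, and over all number fields at once. Let $K$ be a number field of degree $d$, and let $S$ be a finite set of places containing the archimedean ones. A point of $E(K)$ is \emph{$S$-integral} if, at each $v\notin S$, it is integral on a minimal equation at $v$. We measure $E$ by
\[
h^*(E)=\frac1d\log N\mathfrak D+\frac1d\sum_{\sigma:K\to\CC}\log^+|\sigma j|,
\]
where $\mathfrak D$ is the minimal discriminant. Over $\QQ$ this equals $\log\max\{|\Delta|,|c_4|^3\}$, and it is at most $2h(E)$. Write $\omega(n)$ for the number of primes dividing $n$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. For all $K$ and $S$, all elliptic curves $E/K$, and all non-torsion $P\in E(K)$, there are at most $|S|$ positive integers $n$ such that $[n]P$ is $S$-integral and
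\begin{equation}\label{eqn:main}
\hh([n]P)>\frac{\nu}{6}\,h^*(E)+C\bigl(\nu+\log d+\log(1+h^*(E))\bigr),
\end{equation}
where $\nu=\max\{1,\min\{\omega(n),|S|\}\}$.
\end{theorem}

Neither the discriminant of $K$ nor the size of the primes in $S$ appears. The factor $\nu$ is $1$ when $n$ is a prime power, and also when $S$ consists of one place.

\begin{corollary}\label{cor:Q}
There is an absolute constant $C$ such that the following holds. Let $E/\QQ$ be in minimal Weierstrass form with $|a_1|,|a_2|\le1$, let $H=\max\{|\Delta|,|c_4|^3\}$, and let $P\in E(\QQ)$ be non-torsion. Then all but at most one of the $n\ge1$ for which $[n]P$ is integral satisfy
\[
n\le C\left(\frac{h(E)}{\hh(P)}\right)^{1/2}
\qquad\text{and}\qquad
|x([n]P)|\le H^{1/3}(\log H)^C.
\]
If the exceptional value exceeds $\max\{1,Ch(E)/\hh(P)\}$, it is prime.
\end{corollary}

Thus the corollary contains the theorem of Stange, and removes the logarithm from \eqref{eqn:stange}.

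The same argument applies to the elliptic divisibility sequence of $P$. A finite place is a \emph{primitive divisor} of $[n]P$ if the reduction of $P$ on the N\'eron model has order exactly $n$ there. Over $\QQ$, Silverman \cite{Sil88} showed that all but finitely many multiples have one, and Ingram and Silverman \cite{IS} studied the uniformity of this statement in $E$. Call a place $v\mid p$ \emph{highly ramified} if its ramification index satisfies $e_v\ge p-1$. Let $s(K)$ be the number of places of $K$ which are archimedean or highly ramified. Then $s(\QQ)=2$, and always $s(K)\ll d\log\log 3d$.

\begin{theorem}\label{thm:prim}
There is an absolute constant $C$ such that, for all $K$, $E$ and $P$ as above, there are at most $s(K)$ positive integers $n$ for which $[n]P$ has no primitive divisor and
\[
\hh([n]P)>C\bigl((1+\omega(n))(1+h^*(E))+\log d\bigr).
\]
\end{theorem}

A Lehmer-type lower bound for $\hh(P)$ converts these theorems into counts that depend on $P$ only through its degree. We use a bound from a recent preprint of Mello \cite{Mel}; no other result of the paper depends on it.

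\begin{corollary}\label{cor:count}
Fix $E/\QQ$ and $\epsilon>0$. Let $P\in E(K)$ be non-torsion, where $K$ is any number field of degree $d$. Then $[n]P$ is $S$-integral for at most
\[
|S|+O_{E,\epsilon}(d^{1/2+\epsilon})
\]
values $n\ge1$, and lacks a primitive divisor for at most $O_E(d\log\log3d)$ values.
\end{corollary}

This is an elliptic counterpart of the problem of counting the $n$ for which $1-\alpha^n$ is a unit, studied by Silverman \cite{Sil95}.

When the field varies, exceptions in Theorem \ref{thm:main} really occur, and their number is unbounded.

\begin{theorem}\label{thm:example}
Let $E$ be the curve $y^2+y=x^3-x^2$. There is a constant $c>0$ such that, for every $D\ge2$, there are points $P$ on $E$ of degree at most $D$ and of arbitrarily large height which have at least $cD^{1/3}$ integral multiples.
\end{theorem}

These results fall short of what one would like in three ways. We do not remove the one exception over $\QQ$, so the Hall--Lang Conjecture itself is not proved. For integral points in degree $d$, we place the largest possible number of exceptions only between $cD^{1/3}$ (with $D=d$) and $d$. Finally, the bound on $n$ in Corollary \ref{cor:Q} becomes an absolute constant only under Lang's conjecture $\hh(P)\gg h(E)$. That conjecture follows from the \emph{abc} Conjecture \cite{HS88}, of which a proof has been announced by OpenAI (see the discussion in \cite{H10}). We make no use of that announcement.

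The ingredients of the proof are established ones. The combination of a gap principle with David's bound for linear forms in elliptic logarithms is due to Ingram \cite{Ing}. Summing over the prime divisors of $n$ goes back to Silverman \cite{Sil88}. Allowing one exception for each finite place appears in work of Yap \cite{Yap} on $S$-integral torsion points, for a fixed curve and with a threshold that is a power of the degree. Here we treat all places alike, and use David's theorem only to fix the range in which the gap principle is applied. The degree and the large constants of that theorem then enter only through their logarithms.

Sections \ref{sec:notation} and \ref{sec:prelim} contain notation and background. Sections \ref{sec:formal} and \ref{sec:arch} describe the local heights of $[n]P$ at finite and archimedean places. Section \ref{sec:integral} proves Theorem \ref{thm:main} and Corollary \ref{cor:Q}. Section \ref{sec:applications} treats primitive divisors and counting, and Section \ref{sec:examples} constructs the examples.

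\section{Notation}\label{sec:notation}

Until Section \ref{sec:examples}, $E$ is an elliptic curve over a number field $K$ of degree $d$, the point $P\in E(K)$ has infinite order, and $h^*=h^*(E)$. The letter $C$ and all implied constants are absolute unless a dependence is shown. The value of $C$ may change from line to line.

For a place $v$, the absolute value $|\cdot|_v$ extends the usual one on $\QQ$, and $d_v=[K_v:\QQ_v]/d$. The $d_v$ above any one place of $\QQ$ sum to $1$.

We define a local proximity $\delta_v(Q)\ge0$ of a point $Q\ne\OO$ to the identity. For finite $v$, take a minimal equation at $v$, with discriminant $\Delta_v$, and set
\[
\delta_v(Q)=\tfrac12\log^+|x(Q)|_v.
\]
So $Q$ is $S$-integral exactly when $\delta_v(Q)=0$ for all $v\notin S$. For archimedean $v$, write $E(\CC)=\CC/(\ZZ+\tau\ZZ)$ with $\tau$ in the standard fundamental domain. Let $\|Q\|_v$ be the least modulus of a complex number representing $Q$, and set
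\[
\delta_v(Q)=\log^+(1/\|Q\|_v).
\]
Finally, put
\[
M=2d\,(1+h^*)\,(1+\hh(P)).
\]
Since $\log^+|j|_v\le\log|\Delta_v|_v^{-1}$ at finite places, we have $h(j)\le h^*$.

\section{Preliminaries on heights}\label{sec:prelim}

Let $\lambda_v$ be the N\'eron local height, normalised as in \cite[Chapter VI]{ATAEC}, so that $\hh=\sum_vd_v\lambda_v$ away from $\OO$.

\begin{lemma}\label{lemma:compare}
For all $\OO\ne Q\in E(K)$,
\[
-\frac{h^*}{24}-C\ \le\ \hh(Q)-\sum_vd_v\delta_v(Q)\ \le\ \frac{h^*}{12}+C.
\]
\end{lemma}

\begin{proof}
At a finite place, Tate's inequality \cite[Theorem 4.1]{Sil90} states that
\[
-\tfrac1{24}\log^+|j|_v\le\lambda_v(Q)-\delta_v(Q)\le\tfrac1{12}\log|\Delta_v|_v^{-1}.
\]
At an archimedean place, represent $\pm Q$ by $z$ with $|\operatorname{Re}z|\le\frac12$ and $s=\im z/\im\tau\in[0,\frac12]$. Put $q=e^{2\pi i\tau}$, $u=e^{2\pi iz}$ and $B_2(s)=s^2-s+\frac16$. By \cite[Theorem VI.3.4]{ATAEC},
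\[
\lambda_v(Q)=\tfrac12B_2(s)\log|q|^{-1}-\log|1-u|-\sum_{k\ge1}\log|(1-q^ku)(1-q^k/u)|.
\]
The series is $O(1)$, and $|1-u|\asymp\min\{1,|z|\}$. Every other representative of the class of $z$ has modulus at least $\sqrt3/4$, so $\min\{1,|z|\}\asymp\min\{1,\|Q\|_v\}$. Hence
\begin{equation}\label{eqn:archlambda}
\lambda_v(Q)=\tfrac12B_2(s)\log|q|^{-1}+\delta_v(Q)+O(1).
\end{equation}
Here $-\frac1{12}\le B_2(s)\le\frac16$ and $\log|q|^{-1}=\log^+|j|_v+O(1)$. Summing over all places with weights $d_v$ gives the lemma.
\end{proof}

We need a lower bound for $\hh(P)$ that is polynomial in $d$ and $h^*$. Such bounds are due to Masser \cite{Mas} and David \cite{Dav97}. For completeness we include the short argument of Hindry and Silverman \cite{HS99}.

\begin{lemma}\label{lemma:lower}
We have $\hh(P)\gg d^{-3}(1+h^*+\log d)^{-2}$. In particular, $\hh(P)\gg M^{-5}$.
\end{lemma}

\begin{proof}
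For distinct $Q_1,\dots,Q_N\in E(K)$ one has
\[
\sum_{i\ne k}\lambda_v(Q_i-Q_k)\ge
\begin{cases}
-\frac N{12}\log^+|j|_v & \text{if $v$ is finite},\\
-CN(1+\log N+\log^+|j|_v) & \text{if $v$ is archimedean}.
\end{cases}
\]
The second estimate is due to Elkies; see \cite{HS99, BP} for both.

Fix an archimedean place $w$. There is an absolute integer $b\ge12$ such that $\lambda_w\ge1$ at every non-zero point $r+s\tau$ with $|r|,|s|\le1/b$. Indeed, $B_2(|s|)\ge\frac1{12}$ in this range. So the first term of \eqref{eqn:archlambda} is large when $\im\tau$ is large, and the second is large when $\im\tau$ is bounded and $b$ is large.

Cut the period parallelogram at $w$ into $b^2$ equal cells. Some cell contains $N$ of the points $P,[2]P,\dots,[b^2N]P$. Call them $Q_1,\dots,Q_N$. Then
\[
b^4N^4\,\hh(P)\ge\sum_{i\ne k}\hh(Q_i-Q_k)\ge\frac{N(N-1)}d-CN(1+h^*+\log N).
\]
Take $N=\lceil C'd(1+h^*+\log d)\rceil$ with $C'$ a large absolute constant. The right side is then at least $N^2/4d$, which gives the first claim. The second follows because $1+h^*+\log d\le M$.
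\end{proof}

\section{Central lemma on formal groups}\label{sec:formal}

The valuations of the multiples of a point in a formal group are given in full by Stange \cite{Sta}. Her formula has an irregular initial stage, including a jump which can be arbitrarily large. We absorb that stage into the choice of index.

For $v\mid p$, put $\epsilon_v=(\log p)/(p-1)$ if $v$ is highly ramified, and $\epsilon_v=0$ otherwise. A highly ramified place has $p\le d+1$, so
\begin{equation}\label{eqn:eps}
\sum_{v\text{ finite}}d_v\epsilon_v\le\sum_{p\le d+1}\frac{\log p}{p-1}\ll\log2d.
\end{equation}

\begin{lemma}\label{lemma:finite}
For each finite place $v$ there is a positive integer $m_v$ with the following properties.
\begin{enumerate}
\item If $m_v\nmid n$, then $\delta_v([n]P)\le\epsilon_v$.
\item If $m_v\mid n$, then $\delta_v([n]P)=\delta_v([m_v]P)+\log|n/m_v|_v^{-1}$.
\item If $v$ is not highly ramified, then $v$ is a primitive divisor of $[m_v]P$.
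\end{enumerate}
\end{lemma}

\begin{proof}
On the kernel of reduction, $\delta_v=-\log|z|_v$, where $z=-x/y$ is the parameter of the formal group. Let $U_v\subset E(K_v)$ consist of $\OO$ and the points with $\delta_v>(\log p)/(p-1)$. This is an open subgroup of a compact group, so it has finite index. Let $m_v$ be the order of $P$ modulo $U_v$.

On $U_v$ the formal logarithm is an injective homomorphism that preserves absolute values \cite[Theorem IV.6.4]{AEC}. This gives (2).

If $m_v\nmid n$, then $\delta_v([n]P)\le(\log p)/(p-1)$ by definition. The function $\delta_v$ takes values in $((\log p)/e_v)\ZZ$. So when $e_v<p-1$, this inequality forces $\delta_v([n]P)=0$, and $U_v$ is the whole kernel of reduction. This gives (1) and (3).
\end{proof}

\section{Archimedean places}\label{sec:arch}

We use the following weakened case of David's theorem \cite[Th\'eor\`eme 2.1]{Dav95}.

\begin{theorem}[David]\label{thm:david}
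Let $y^2=4x^3-g_2x-g_3$ be an elliptic curve over a number field $L\subset\CC$ of degree $D$, with periods $\omega$ and $\tau\omega$, where $\tau$ is in the standard fundamental domain. Put $h'=\max\{1,h(1:g_2:g_3),h(j)\}$. Let $u_1,u_2,u_3$ be non-zero elliptic logarithms of $L$-rational points $\gamma_1,\gamma_2,\gamma_3$, and suppose that
\[
V\ge\max_i\left\{\hh(\gamma_i),\ h',\ \frac{|u_i|^2}{D|\omega|^2\im\tau}\right\}.
\]
If $b_1,b_2,b_3$ are integers of absolute value at most $A$, where $A\ge2$, and $\Lambda=\sum b_iu_i\ne0$, then
\[
\log|\Lambda|\ge-CD^8V^3(\log A+h'+\log D+\log V)^5.
\]
\end{theorem}

\begin{lemma}\label{lemma:range}
Let $\kappa$ be any sufficiently large absolute constant, and put $B=M^\kappa$. Then, for all $n>B$ and all archimedean $v$,
\[
\delta_v([n]P)\le\tfrac1{20}\hh([n]P)\qquad\text{and}\qquad\hh([n]P)\ge n^{3/2}M.
\]
\end{lemma}

\begin{proof}
Over an extension $L/K$ of degree at most $6$, the curve $E$ is isomorphic to a curve as in Theorem \ref{thm:david} with $h'\ll1+h(j)$. For $j\ne0,1728$ take $g_2=g_3=27j/(j-1728)$, and otherwise take a fixed model. Embed $L$ in $\CC$ above $v$. Neither $\hh$ nor $\|\cdot\|_v$ is changed.

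We have $\im\tau\ll1+\log^+|j|_v\ll M$. Moreover,
\[
g_2^3-27g_3^2=(2\pi/\omega)^{12}q\prod_{k\ge1}(1-q^k)^{24}.
\]
The left side is a non-zero element of $L$ of height $O(h')$. By Liouville's inequality, $\log|\omega|\le CM$.

Represent $P$ by $z=r+s\tau$ with $|r|,|s|\le\frac12$. We may suppose $\|[n]P\|_v<1$. Then $\|[n]P\|_v=|nz-a-b\tau|$ for integers $a,b$ of absolute value at most $3n$. This quantity is non-zero because $P$ has infinite order. Apply Theorem \ref{thm:david} to the logarithms $z\omega$, $\omega$ and $\tau\omega$, with $V\ll M$. We obtain
\[
\delta_v([n]P)\le M^C(\log3n)^5.
\]
On the other hand, $\hh([n]P)\gg n^2M^{-5}$ by Lemma \ref{lemma:lower}. Since $M\ge2$, both claims hold once $\kappa$ is large enough.
\end{proof}

The value of $\kappa$ is fixed in Section \ref{sec:integral}. In the range $n\le B$, an archimedean place behaves much like a finite one.

\begin{lemma}\label{lemma:arch}
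For each archimedean place $v$ there is a positive integer $m_v$ with the following property. If $n\le B$, $n\ne m_v$ and $\delta_v([n]P)>\log4B$, then there is a prime $\ell\mid n$ with
\[
\delta_v([n]P)\le\delta_v([n/\ell]P).
\]
\end{lemma}

\begin{proof}
Let $m=m_v$ be the least positive integer up to $B$ with $\|[m]P\|_v<1/4B$. If there is none, the statement is vacuous and we take $m_v=1$.

Let $z$ represent $P$, and let $n$ be as in the statement. Write
\[
mz=\gamma+\xi,\qquad nz=\gamma'+\xi',
\]
with $\gamma,\gamma'\in\ZZ+\tau\ZZ$, $|\xi|=\|[m]P\|_v$ and $|\xi'|=\|[n]P\|_v$. The period $n\gamma-m\gamma'=m\xi'-n\xi$ has modulus less than $\frac12$. Non-zero periods have modulus at least $1$, so it vanishes. Therefore $z=t+\zeta$, where $t=\gamma/m=\gamma'/n$ and $\zeta=\xi/m=\xi'/n$.

The order $g$ of the torsion point $t$ divides both $m$ and $n$. Also $\|[g]P\|_v\le|g\zeta|\le|\xi|$, so $g=m$ by the minimality of $m$. Hence $m$ is a proper divisor of $n$. For any prime $\ell\mid n/m$,
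\[
\|[n/\ell]P\|_v\le|n\zeta/\ell|<\|[n]P\|_v.\qedhere
\]
\end{proof}

\section{Integral points}\label{sec:integral}

Every place now carries an index $m_v$. The next proposition bounds the total contribution to $\hh([n]P)$ of places whose index is not $n$.

\begin{proposition}\label{prop:key}
Let $n\ge1$ and $X=\hh([n]P)$. Let $T$ be any set of places such that $m_v\ne n$ for all $v\in T$. Then there is a set $\mathcal L$ of at most $\min\{\omega(n),|T|\}$ primes such that
\[
\sum_{v\in T}d_v\delta_v([n]P)\le\sum_{\ell\in\mathcal L}\left(\frac X{\ell^2}+\frac{h^*}{24}+C\right)+C\log(2dn)+\rho,
\]
where $\rho=\log4B$ if $n\le B$, and $\rho=X/20$ if $n>B$. The constant $C$ does not depend on $\kappa$.
\end{proposition}

\begin{proof}
Put $\rho_v=\rho$ for archimedean $v$, and $\rho_v=\epsilon_v+\log|n|_v^{-1}$ for finite $v$. We claim that for each $v\in T$, either $\delta_v([n]P)\le\rho_v$, or there is a prime $\ell_v\mid n$ with
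\[
\delta_v([n]P)\le\delta_v([n/\ell_v]P)+\rho_v.
\]
For archimedean $v$, this follows from Lemma \ref{lemma:arch} if $n\le B$, and from Lemma \ref{lemma:range} if $n>B$. For finite $v$ with $m_v\nmid n$, the first alternative holds by Lemma \ref{lemma:finite}(1). In the remaining case $m_v$ is a proper divisor of $n$. Then Lemma \ref{lemma:finite}(2) gives the second alternative for any prime $\ell_v\mid n/m_v$.

Let $\mathcal L$ be the set of primes $\ell_v$ chosen. Since every $\delta_v$ and $\rho_v$ is non-negative,
\[
\sum_{v\in T}d_v\delta_v([n]P)\le\sum_{\ell\in\mathcal L}\sum_vd_v\delta_v([n/\ell]P)+\sum_vd_v\rho_v.
\]
By Lemma \ref{lemma:compare}, each inner sum is at most $X/\ell^2+h^*/24+C$. By \eqref{eqn:eps} and the product formula, the last sum is at most $\rho+\log n+C\log2d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The exceptional set is $\{m_v:v\in S\}$. Suppose that $n$ lies outside it and that $[n]P$ is $S$-integral. Put $X=\hh([n]P)$. Apply Proposition \ref{prop:key} with $T=S$, and let $k=|\mathcal L|\le\nu$. Places outside $S$ contribute nothing, so Lemma \ref{lemma:compare} gives
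\begin{equation}\label{eqn:basic}
\Bigl(1-\sum_{\ell\in\mathcal L}\ell^{-2}\Bigr)X\le\frac{k+2}{24}\,h^*+C\bigl(k+\log(2dn)\bigr)+\rho.
\end{equation}
Recall that the sum of $\ell^{-2}$ over all primes is less than $\frac12$.

Suppose first that $n>B$. Then $\rho=X/20$ and $k\le n$, so \eqref{eqn:basic} gives $X\le C_0nM$, with $C_0$ absolute and independent of $\kappa$. Lemma \ref{lemma:range} gives $X\ge n^{3/2}M$, and so $n\le C_0^2$. We now fix $\kappa$ large enough that $2^\kappa>C_0^2$. Since $B\ge2^\kappa$, this case cannot occur.

Hence $n\le B$, and $\log(2dn)+\rho\ll\log M$. If $k\le1$, the factor on the left of \eqref{eqn:basic} is at least $\frac34$, and $\frac43\cdot\frac{k+2}{24}\le\frac16$. If $k\ge2$, it is at least $\frac12$, and $2\cdot\frac{k+2}{24}\le\frac k6$. In both cases,
\begin{equation}\label{eqn:almost}
X\le\frac\nu6h^*+C(\nu+\log M).
\end{equation}

It remains to remove $\hh(P)$ from $M$. Since $\hh(P)\le X$,
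\[
\log M\le\log\bigl(2d(1+h^*)\bigr)+\log(1+X).
\]
Absorbing the last term into the left side of \eqref{eqn:almost} shows that $X\ll\nu d(1+h^*)$. Hence
\begin{equation}\label{eqn:logM}
\log M\ll\log\bigl(2\nu d(1+h^*)\bigr).
\end{equation}
Substituting this in \eqref{eqn:almost}, we find that \eqref{eqn:main} fails for a suitable absolute $C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Q}]
Take $S=\{\infty\}$, so that $\nu=d=1$ and $h^*=\log H\ge\log11$. Let $[n]P$ be integral, with $n\ne m_\infty$. By the proof just given, $n\le B$ and
\[
X=n^2\hh(P)\le\tfrac16h^*+O(\log h^*)\ll h(E).
\]
This is the first inequality.

By \eqref{eqn:logM}, $\log4B\ll\log h^*$. If $\delta_\infty([n]P)>\log4B$, then Lemmas \ref{lemma:arch} and \ref{lemma:compare} give $\delta_\infty([n]P)\le X/4+h^*/24+C$. So in either case,
\[
\delta_\infty([n]P)\le\tfrac1{12}h^*+O(\log h^*).
\]
Let $\omega(\ZZ+\tau\ZZ)$ be the period lattice of the minimal equation. Then $|\omega|^{-12}\asymp|\Delta/q|\asymp H$. For a point $Q$ represented by $z$, we have
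\[
x(Q)+b_2/12=\omega^{-2}\wp(z;\tau),
\]
where $b_2=a_1^2+4a_2$ is bounded. The $q$-expansion of $\wp$ shows that $|\wp(z;\tau)|\ll\max\{1,\|Q\|_\infty^{-2}\}$. Therefore
\[
\log^+|x([n]P)|\le\tfrac16h^*+2\delta_\infty([n]P)+O(1)\le\tfrac13h^*+O(\log h^*).
\]
This is the second inequality.

Finally, suppose that $[m_\infty]P$ is integral and $m_\infty$ is composite. Then $m_\infty$ has a proper divisor $a\ge\sqrt{m_\infty}$. The point $[a]P$ is integral, because the kernel of reduction at each prime is a group. The first inequality, applied to $a$, gives $m_\infty\le a^2\ll h(E)/\hh(P)$.
\end{proof}

\section{Other applications}\label{sec:applications}

\subsection{Primitive divisors}

\begin{proof}[Proof of Theorem \ref{thm:prim}]
Discard the indices $m_v$ of the archimedean and highly ramified places. There are at most $s(K)$ of them. Suppose that $n$ is not discarded and that $[n]P$ has no primitive divisor. By Lemma \ref{lemma:finite}(3), $m_v\ne n$ for every place $v$.

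We may therefore apply Proposition \ref{prop:key} with $T$ the set of all places. This gives \eqref{eqn:basic} again, now with $k\le\omega(n)$. By Lemma \ref{lemma:lower} and the identity $X=n^2\hh(P)$, both $\log n$ and $\log4B$ are
\[
O\bigl(\log(2d(1+h^*))+\log(1+X)\bigr).
\]
So, whichever value $\rho$ takes,
\[
\tfrac9{20}X\le C\bigl((1+\omega(n))(1+h^*)+\log d+\log(1+X)\bigr).
\]
The term $\log(1+X)$ can be absorbed into the left side, and the theorem follows.
\end{proof}

At most $d/(p-1)$ places above $p$ are highly ramified. Hence
\[
s(K)\le d+\sum_{p\le d+1}\frac d{p-1}\ll d\log\log3d,
\]
as stated in the introduction.

\subsection{Counting}

Put $R=(1+h^*+\log d)/\hh(P)$. Since $\omega(n)\le\log_2n$, an index below the threshold of Theorem \ref{thm:main} or Theorem \ref{thm:prim} satisfies $n^2\ll R\log2n$. We deduce the following, with absolute implied constants.

\begin{proposition}\label{prop:count}
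The number of $n\ge1$ for which $[n]P$ is $S$-integral is at most $|S|+O(\sqrt{R\log(2+R)})$. The number for which $[n]P$ has no primitive divisor is at most $s(K)+O(\sqrt{R\log(2+R)})$.
\end{proposition}

\begin{proof}[Proof of Corollary \ref{cor:count}]
The quantity $h^*$ does not increase under field extension, because the new minimal discriminant divides the old one. Mello \cite{Mel} proves that for each $E/\QQ$ there are $c,c'>0$ such that
\[
\hh(P)\ge c\,d^{-1}\exp(-c'\sqrt{\log3d})
\]
for all non-torsion $P$ of degree at most $d$. So $R\ll_{E,\epsilon}d^{1+\epsilon}$, and Proposition \ref{prop:count} gives both claims.
\end{proof}

\section{Examples}\label{sec:examples}

We perturb a product of division polynomials, much as Mossinghoff, Pinner and Vaaler \cite{MPV} perturb a product of cyclotomic polynomials.

\begin{proof}[Proof of Theorem \ref{thm:example}]
The curve $E:y^2+y=x^3-x^2$ has $\Delta=-11$ and $c_4=16$. These are coprime, so the equation is minimal over every number field.

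Write $x([n]Q)=\phi_n(Q)/\Psi_n(Q)^2$ in terms of the division polynomials. For odd $n$, both $\phi_n$ and $\Psi_n$ lie in $\ZZ[x]$, and $\Psi_n$ has degree $(n^2-1)/2$ and leading coefficient $n$.

The point $T=(0,0)$ has order $5$, and its non-zero multiples are
\[
(0,0),\quad(1,-1),\quad(1,0),\quad(0,-1).
\]
Since $\Psi_2(T)=1$, it has non-singular reduction at every prime. By Ayad's theorem \cite[Theorem A]{Aya}, $\phi_n(T)$ and $\Psi_n(T)$ are then coprime. The multiples above are integral, so $\Psi_n(T)=\pm1$ whenever $5\nmid n$.

For an integer $Y\ge1$, let $\mathcal N$ be the set of $n\le Y$ that are coprime to $10$. Put
\[
F(x)=\prod_{n\in\mathcal N}\Psi_n(x),\qquad m=1+\deg F\le Y^3.
\]
Then $F(0)=\pm1$. For a positive integer $t$, consider the monic polynomial
\[
x^m-tF(x).
\]
Its roots sum to $t\prod_{n\in\mathcal N}n\ge t$, so it has a root $\xi$ with $|\xi|\ge t/m$. Let $P$ be a point with $x(P)=\xi$. Then $P$ has degree at most $2Y^3$, and $h(\xi)\ge m^{-1}\log(t/m)$. Hence $\hh(P)\to\infty$ as $t\to\infty$. In particular, $P$ has infinite order for large $t$.

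We claim that the algebraic integer $F(\xi)$ is a unit. A prime dividing $F(\xi)$ would divide $\xi^m=tF(\xi)$, and hence $\xi$. It would then divide $F(0)=\pm1$, which is impossible. So $\Psi_n(\xi)$ is a unit for each $n\in\mathcal N$, and $[n]P$ is integral for each such $n$. Since $|\mathcal N|\gg Y$, the theorem follows on taking $Y=\lfloor(D/2)^{1/3}\rfloor$.
\end{proof}

In these examples $h^*$ and $d$ stay bounded as $t\to\infty$. So for large $t$, every $n\in\mathcal N$ satisfies \eqref{eqn:main} and is one of the exceptions in Theorem \ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{Aya} M. Ayad, \emph{Points $S$-entiers des courbes elliptiques}, Manuscripta Math. \textbf{76} (1992), 305--324.

\bibitem{BP} M. Baker and C. Petsche, \emph{Global discrepancy and small points on elliptic curves}, Int. Math. Res. Not. (2005), no. 61, 3791--3834.

\bibitem{Dav95} S. David, \emph{Minorations de formes lin\'eaires de logarithmes elliptiques}, M\'em. Soc. Math. France \textbf{62} (1995).

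\bibitem{Dav97} S. David, \emph{Points de petite hauteur sur les courbes elliptiques}, J. Number Theory \textbf{64} (1997), 104--129.

\bibitem{H10} \emph{Hilbert's tenth problem over number fields}, preprint, arXiv:2612.08971.

\bibitem{HS88} M. Hindry and J. H. Silverman, \emph{The canonical height and integral points on elliptic curves}, Invent. Math. \textbf{93} (1988), 419--450.

\bibitem{HS99} M. Hindry and J. H. Silverman, \emph{Sur le nombre de points de torsion rationnels sur une courbe elliptique}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{329} (1999), 97--100.

\bibitem{Ing} P. Ingram, \emph{Multiples of integral points on elliptic curves}, J. Number Theory \textbf{129} (2009), 182--208.

\bibitem{IS} P. Ingram and J. H. Silverman, \emph{Uniform estimates for primitive divisors in elliptic divisibility sequences}, in Number Theory, Analysis and Geometry, Springer, 2012.

\bibitem{Lan} S. Lang, \emph{Conjectured Diophantine estimates on elliptic curves}, in Arithmetic and Geometry, Vol. I, Progr. Math. 35, Birkh\"auser, 1983, 155--171.

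\bibitem{Mas} D. W. Masser, \emph{Counting points of small height on elliptic curves}, Bull. Soc. Math. France \textbf{117} (1989), 247--265.

\bibitem{Mel} J. Mello, \emph{An elliptic Lehmer bound of exponent one at a supersingular prime}, preprint, arXiv:2611.32749.

\bibitem{MPV} M. J. Mossinghoff, C. G. Pinner and J. D. Vaaler, \emph{Perturbing polynomials with all their roots on the unit circle}, Math. Comp. \textbf{67} (1998), 1707--1726.

\bibitem{Sil87} J. H. Silverman, \emph{A quantitative version of Siegel's theorem: integral points on elliptic curves and Catalan curves}, J. Reine Angew. Math. \textbf{378} (1987), 60--100.

\bibitem{Sil88} J. H. Silverman, \emph{Wieferich's criterion and the $abc$-conjecture}, J. Number Theory \textbf{30} (1988), 226--237.

\bibitem{Sil90} J. H. Silverman, \emph{The difference between the Weil height and the canonical height on elliptic curves}, Math. Comp. \textbf{55} (1990), 723--743.

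\bibitem{ATAEC} J. H. Silverman, \emph{Advanced Topics in the Arithmetic of Elliptic Curves}, Grad. Texts in Math. 151, Springer, 1994.

\bibitem{Sil95} J. H. Silverman, \emph{Exceptional units and numbers of small Mahler measure}, Experiment. Math. \textbf{4} (1995), 69--83.

\bibitem{AEC} J. H. Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd ed., Grad. Texts in Math. 106, Springer, 2009.

\bibitem{Sta} K. E. Stange, \emph{Integral points on elliptic curves and explicit valuations of division polynomials}, Canad. J. Math. \textbf{68} (2016), 1120--1158; arXiv:1108.3051.

\bibitem{Yap} J. W. Yap, \emph{Uniform bounds on $S$-integral torsion points for $\mathbb G_m$ and elliptic curves}, arXiv:2302.01562.

\end{thebibliography}
\end{document}
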